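# A uniformly well-conditioned integral equation for the London equations on Lipschitz domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Epstein and Rachh reduced the static London problem on a smooth body to a second-kind integral system. Their system is invertible for each fixed penetration depth $\lambda>0$, but degenerates as $\lambda\to0$. We give an explicit system with four scalar densities whose $L^2$ norm and inverse norm are bounded uniformly down to and including $\lambda=0$. This holds on every bounded Lipschitz body, of any topology. On $C^1$ surfaces a fixed explicit preconditioner makes the system second kind for every $\lambda>0$. We deduce first-order asymptotics in $\lambda$ on all Lipschitz bodies, and an approximate solution with error $O(\lambda^{3/2})$ on smooth ones.

## 1. The problem and previous results

Let $\Omega=\Omega_-\subset\mathbb R^3$ be a bounded open set with Lipschitz boundary $\Gamma$ and outward normal $n$. Neither $\Omega$ nor $\Gamma$ need be connected. Put $\Omega_+=\mathbb R^3\setminus\overline\Omega$, and call its bounded components $\omega_i$ *cavities*. Let $Q$ be the orthogonal projection of $L^2(\Gamma)$ onto the span of the functions $1_{\partial\omega_i}$. If there are no cavities, $Q=0$.

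We write $\|\cdot\|$ for the norm of $L^2(\Gamma)$ and $\|\cdot\|_D$ for that of $L^2(D)$. The space of tangential $L^2$ fields is $L^2_t$. Superscripts $\pm$ denote nontangential limits from $\Omega_\pm$, and $\mathcal N$ is the nontangential maximal function. Throughout, $\kappa=1/\lambda$.

The London problem is
$$
\begin{gathered}
\operatorname{curl}B=J,\quad \operatorname{curl}J=-\kappa^2B\quad\text{in }\Omega,\\
\Delta u=0\quad\text{in }\Omega_+,\qquad B^--(\nabla u)^+=F\quad\text{on }\Gamma .
\end{gathered}\tag{1}
$$
A *finite-energy solution* has $B,J\in L^2(\Omega)$ and $\nabla u\in L^2(\Omega_+)$, and satisfies the boundary condition in the sense of $H(\operatorname{div})$ and $H(\operatorname{curl})$ traces. We call $F\in L^2(\Gamma)^3$ *admissible* if
$$
Q(F\cdot n)=0,\qquad \int_\Gamma(F\times n)\cdot\nabla\varphi=0\quad\text{for all }\varphi\in C^\infty(\mathbb R^3).
$$

This includes the scattering problem of [ER] with prescribed persistent currents. Choose smooth loops $\ell_i\subset\Omega$ forming a basis of $H_1(\Omega;\mathbb R)$, and let $B_{\ell_i}$ be their unit-current Biot–Savart fields. By Ampère's law and Alexander duality, an outgoing field with prescribed circulations has the form $\sum c_iB_{\ell_i}+\nabla u$, where the net currents $c_i$ are given. Then
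$$
F=B^{\rm in}+\sum c_iB_{\ell_i}.
$$
This is admissible when $B^{\rm in}$ is smooth and curl free near $\Gamma$ and has no net flux out of any cavity.

### Best previous results

* **Integral equations for (1).** For smooth connected $\Gamma$ of genus $g$ and each fixed $\lambda>0$, Epstein and Rachh [ER] obtain an invertible second-kind system. It has three scalar densities and $4g$ constants, and requires $\Delta_\Gamma^{-1}$ and the harmonic vector fields of $\Gamma$. They report that it tends to a system of mixed first and second kind as $\lambda\to0$, and becomes very difficult to solve for physical values of $\lambda$. Barnafi, Labarca-Figueroa and Román [BLR] analyze a finite element–boundary element coupling for simply connected $C^2$ bodies at fixed $\lambda$.
* **The limit $\lambda\to0$.** For smooth $\Gamma$ with one or two components, Epstein, Rachh and Wang [ERW] identify the limit. They construct an approximate solution with $L^2$ error $O(\lambda^{1-\varepsilon})$ for every $\varepsilon>0$.
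* **Related Maxwell and eddy-current problems.** Boundary integral formulations on Lipschitz surfaces appear in [Hi, HR]. The eight-density systems of [HKR] are shown numerically to be well conditioned in genus $0$ and $1$, when the interior wavenumber times the diameter is at most about $50$. Volume estimates uniform in large conductivity hold for Lipschitz interfaces [CDP]. Higher-order skin-effect expansions are known for smooth interfaces [HJN, CDFP].

To my knowledge, no boundary integral equation for (1) has been proved to have a condition number bounded as $\lambda\to0$, even on smooth surfaces. Nor do I know a proof of first-order asymptotics on general Lipschitz bodies.

## 2. New results

Let $g(x)=1/(4\pi|x|)$ and $g_\lambda(x)=e^{-\kappa|x|}g(x)$. Define
$$
S_\lambda f(x)=\int_\Gamma g_\lambda(x-y)f(y)\,dS_y,\qquad
G_\lambda f(x)={\rm p.v.}\!\int_\Gamma\nabla g_\lambda(x-y)f(y)\,dS_y .
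$$
On $\Gamma$, for scalar $f$ and tangential $a$, put
$$
\begin{aligned}
K_\lambda f&=n\cdot G_\lambda f,& M_\lambda a&=({\rm p.v.}\operatorname{curl}S_\lambda a)\times n,\\
R_\lambda a&=\kappa\, n\cdot S_\lambda a,& L_\lambda a&=({\rm p.v.}\operatorname{curl}S_\lambda a)\cdot n .
\end{aligned}
$$
Set $K_0=M_0=L_0=R_0=0$. The symbols $S,G,K,M,L$ without subscripts denote the operators with the Laplace kernel $g$. Finally, let
$$
T\sigma=n\times G\sigma,\qquad \Lambda=\tfrac12-K+Q .
$$

Our operator acts on $\xi=(a,\sigma,\rho)\in\mathcal H=L^2_t\times L^2(\Gamma)\times L^2(\Gamma)$ by
$$
\mathcal A_\lambda=\begin{pmatrix}\frac12+M_\lambda&T&0\\ L_\lambda&\Lambda&0\\-R_\lambda&0&\frac12+K_\lambda\end{pmatrix}.
$$
The preconditioner, which is invertible and independent of $\lambda$, is
$$
P=\begin{pmatrix}I&-T&0\\0&\frac12&0\\0&0&I\end{pmatrix}
\begin{pmatrix}I&0&0\\-2L&I&0\\0&0&I\end{pmatrix}.
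$$

Fix any $\lambda_*>0$. Unless stated otherwise, $0<\lambda\le\lambda_*$ and constants depend only on $\Omega$ and $\lambda_*$.

**Theorem 1 (uniform conditioning).**

(a) For every $\lambda\in[0,\lambda_*]$, the operator $\mathcal A_\lambda$ is invertible on $\mathcal H$, and
$$
\sup_{0\le\lambda\le\lambda_*}\big(\|\mathcal A_\lambda\|+\|\mathcal A_\lambda^{-1}\|\big)<\infty .
$$

(b) As $\lambda\to0$, $\mathcal A_\lambda\to\mathcal A_0$ and $\mathcal A_\lambda^{-1}\to\mathcal A_0^{-1}$ strongly.

(c) If $\Gamma$ is $C^1$, then $\mathcal A_\lambda P-\frac12I$ is compact for every $\lambda>0$.

In particular, conjugate gradients on the normal equations converge at a rate independent of $\lambda$. Least-squares discretization on any finite-dimensional subspace is quasi-optimal, with a constant independent of $\lambda$.

**Theorem 2 (solution of the London problem).** For admissible $F$, let
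$$
(a,\sigma,\rho)=\mathcal A_\lambda^{-1}(F\times n,\;F\cdot n,\;0).
$$
Then
$$
B_\lambda=\operatorname{curl}S_\lambda a,\qquad J_\lambda=\kappa\nabla S_\lambda\rho-\kappa^2S_\lambda a,\qquad u_\lambda=S\sigma
$$
is a finite-energy solution of (1). It is unique up to adding a locally constant function to $u_\lambda$. The boundary condition holds nontangentially almost everywhere, and
$$
\|\mathcal NB_\lambda\|+\lambda\|\mathcal NJ_\lambda\|+\|\mathcal N\nabla u_\lambda\|
+\lambda^{-1/2}\|B_\lambda\|_\Omega+\lambda^{1/2}\|J_\lambda\|_\Omega\le C\|F\|.
$$

To describe the limit, put
$$
\sigma_0=\Lambda^{-1}(F\cdot n),\qquad u_0=S\sigma_0,\qquad H=F+(\nabla u_0)^+,\qquad j=n\times H .
$$
Thus $H$ is the surface field of a perfect diamagnet and $j$ is its current sheet. For $e\in L^2_t$ and $x\in\Omega_+$, define
$$
\mathcal Ze(x)=-\int_\Gamma\Big[\big(n\cdot\nabla_yg(x-y)\big)\,(\Lambda^*)^{-1}T^*e+\big(n\times\nabla_yg(x-y)\big)\cdot e\Big]dS_y ,
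$$
and put $u_1=\mathcal Zj$. This harmonic function satisfies $\partial_nu_1=-\operatorname{div}_\Gamma H$ weakly (see Section 7). In the next two theorems, add constants to $u_\lambda$ in the cavities so that $Q(u_\lambda-u_0)=0$.

**Theorem 3 (asymptotics on Lipschitz bodies).** For each admissible $F$, as $\lambda\to0$:

(a) $B_\lambda^-\to H$ and $\lambda J_\lambda^-\to j$ in $L^2(\Gamma)$.

(b) $\displaystyle\int_\Omega\big(|B_\lambda|^2+\lambda^2|J_\lambda|^2\big)=\lambda\|H\|^2+o(\lambda)$, and $\|\nabla(u_\lambda-u_0)\|_{\Omega_+}^2=o(\lambda)$.

(c) In $\Omega_+$ we have $\|\mathcal N(u_\lambda-u_0)\|\le C\lambda\|F\|$ and $\|\mathcal N(u_\lambda-u_0-\lambda u_1)\|=o(\lambda)$.

(d) Suppose $F=b$ is constant. Define the magnetic moment by $u_\lambda=-m_\lambda\cdot x/(4\pi|x|^3)+O(|x|^{-3})$. Then
$$
b\cdot m_\lambda=b\cdot m_0+\lambda\int_\Gamma|H|^2+o(\lambda).
$$

Parts (c) and (d) justify the classical Rytov–Leontovich surface-impedance correction in the presence of edges and corners. They apply, for example, to cubes and to the finite cylinders studied numerically in [Pr].

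**Theorem 4 (rates).** Suppose $\Gamma$ is $C^{1,\alpha}$ and $H\in C^{0,\alpha}(\Gamma)$, where $\frac12<\alpha\le1$. Let $d(x)=\operatorname{dist}(x,\Gamma)$, and let $\pi(x)$ be a measurable choice of nearest point on $\Gamma$. Then
$$
\|B_\lambda-e^{-d/\lambda}H\circ\pi\|_\Omega+\|\lambda J_\lambda-e^{-d/\lambda}j\circ\pi\|_\Omega
+\|\nabla(u_\lambda-u_0-\lambda u_1)\|_{\Omega_+}=O(\lambda^{\alpha+1/2}).
$$

For smooth surfaces and data the error is $O(\lambda^{3/2})$, and it is $O(\lambda)$ if $u_1$ is omitted. Both improve on the rate $O(\lambda^{1-\varepsilon})$ of [ERW].

**Origin of the methods.** Enlarging Maxwell's equations by a scalar field goes back to Picard [Pi] and also underlies [HR]. Rellich identities for layer potentials come from [V, EFV, MMP], and versions uniform in a parameter appear in [Sh]. The main new step is Proposition 9, which couples the interior and exterior estimates without losing a power of $\lambda$.

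## 3. Layer potentials

We use the following classical facts. Write $G^\epsilon$ for $G$ truncated to $|x-y|>\epsilon$, and $G_*f=\sup_\epsilon|G^\epsilon f|$.

**(F1)** [CMM, V] We have $\|G_*f\|+\|\mathcal N\nabla Sf\|+\|\mathcal NSf\|\le C\|f\|$. Almost everywhere, $G^\epsilon f\to Gf$ and
$$
(\nabla Sf)^\mp=\pm\tfrac12nf+Gf .\tag{2}
$$
The two traces of $Sf$ agree and lie in $H^1(\Gamma)$.

**(F2)** [V] The operators $\frac12\pm K$ are Fredholm of index zero on $L^2(\Gamma)$. The disconnected case follows from the connected one, because different components interact through bounded kernels.

**(F3)** [FJR] If $\Gamma$ is $C^1$, then $K$ is compact.

We also use the divergence theorem in $\Omega_\pm$ for smooth fields that have integrable divergence, nontangential limits almost everywhere, maximal function in $L^1(\Gamma)$, and decay $o(|x|^{-2})$. It follows from the approximating domains of [V]. The bounds below justify every application.

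**Lemma 5.** The jump formula (2) holds for $S_\lambda$ and $G_\lambda$. The operators $G_\lambda-G$ and $S_\lambda$ are compact on $L^2(\Gamma)$. Uniformly in $\lambda$,
$$
\|\mathcal N\nabla S_\lambda f\|+\kappa\|\mathcal NS_\lambda f\|\le C\|f\|,\tag{3}
$$
$$
\|\nabla S_\lambda f\|_{\mathbb R^3}^2+\kappa^2\|S_\lambda f\|_{\mathbb R^3}^2=\int_\Gamma fS_\lambda f\le C\lambda\|f\|^2 .\tag{4}
$$
As $\lambda\to0$, $G_\lambda f\to0$ and $\kappa S_\lambda f\to f/2$ in $L^2(\Gamma)$.

*Proof.* The kernel $\nabla g_\lambda-\nabla g$ is bounded, and $g_\lambda$ is weakly singular. This gives the jump formula and compactness.

Since
$$
\nabla g_\lambda(z)=(1+\kappa|z|)e^{-\kappa|z|}\nabla g(z)=\nabla g(z)\int_{\kappa|z|}^\infty se^{-s}\,ds,
$$
all truncations of $G_\lambda f$ are bounded by $2G_*f$, and
$$
G_\lambda f=\int_0^\infty se^{-s}\,(Gf-G^{\lambda s}f)\,ds .
$$
Dominated convergence gives $G_\lambda f\to0$ in $L^2$.

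Both $\Phi=\nabla g_\lambda$ and $\Phi=\kappa g_\lambda$ satisfy
$$
|\Phi(z)|+|z|\,|\nabla\Phi(z)|\le C|z|^{-2}e^{-\kappa|z|/2}.\tag{5}
$$
Let $\mathcal M$ be the Hardy–Littlewood maximal operator on $\Gamma$, and let $x$ lie in the nontangential region at $y_0$. Splitting the integral at $|y-y_0|=2|x-y_0|$ and using (5) gives
$$
|\nabla S_\lambda f(x)|\le2G_*f(y_0)+C\mathcal Mf(y_0).
$$
Also $|x-y|\ge c|y_0-y|$ for $y\in\Gamma$. Summing over dyadic annuli therefore gives $\kappa|S_\lambda f(x)|\le C\mathcal Mf(y_0)$. This proves (3). Green's formula and (3) give (4).

At almost every point of $\Gamma$, the surface area within distance $r$ is asymptotic to $\pi r^2$. At such a point $\kappa S_\lambda1\to\kappa\int_{\mathbb R^2}g_\lambda=\frac12$. The kernel concentrates on the diagonal, so $\kappa S_\lambda f\to f/2$ boundedly almost everywhere for continuous $f$. Density and (3) finish the proof. ∎

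**Lemma 6.** We have $Q(\frac12-K)=0$ and $QL_\lambda=0$. The operator $\Lambda$ is invertible, and
$$
MT=-TK,\qquad LT=K^2-\tfrac14 .\tag{6}
$$

*Proof.* The fields $\nabla S\sigma$ and $\operatorname{curl}S_\lambda a$ are divergence free in each cavity. This gives the first two identities.

Put $u=S\sigma$. If $\Lambda\sigma=0$, applying $Q$ gives $Q\sigma=0$, and hence $\partial_n^+u=0$. So $u$ is constant in each cavity and zero in the unbounded component of $\Omega_+$. Thus $u|_\Gamma$ lies in the range of $Q$, and $\|\nabla u\|^2_{\mathbb R^3}=\int_\Gamma u\sigma=0$. By (2), $\sigma=0$. Now (F2) shows that $\Lambda$ is invertible.

For any $\sigma$, the field $1_{\Omega_+}\nabla u$ has distributional curl $(T\sigma)\,dS$ and divergence $(\partial_n^+u)\,dS$. It therefore equals $\operatorname{curl}S(T\sigma)-\nabla S(\partial_n^+u)$. In $\Omega$ this says
$$
\operatorname{curl}S(T\sigma)=\nabla S\big((K-\tfrac12)\sigma\big).
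$$
The tangential and normal interior traces of this identity are (6). ∎

## 4. The enlarged London system

Given any $(a,\rho)\in L^2_t\times L^2(\Gamma)$, define $U=(p,E,B)$ on both sides of $\Gamma$ by
$$
p=\kappa S_\lambda\rho-\operatorname{div}S_\lambda a,\qquad E=\nabla S_\lambda\rho-\kappa S_\lambda a,\qquad B=\operatorname{curl}S_\lambda a .
$$
Since $\Delta S_\lambda=\kappa^2S_\lambda$ off $\Gamma$,
$$
\operatorname{curl}B+\nabla p=\kappa E,\quad \operatorname{div}B=0,\quad
\operatorname{curl}E=-\kappa B,\quad \operatorname{div}E=\kappa p .\tag{7}
$$

Split the boundary values into
$$
U_1=(p,\;B\cdot n,\;E\times n),\qquad U_2^\pm=(B^\pm\times n,\;E^\pm\cdot n).
$$
By the jump formula, $U_1$ is the same on both sides, and
$$
U_2^--U_2^+=(a,\rho).\tag{8}
$$
With $u=S\sigma$, the jump formula also gives
$$
\mathcal A_\lambda(a,\sigma,\rho)=\Big((B^--\nabla u^+)\times n,\ \ (B^--\nabla u^+)\cdot n+Q\sigma,\ \ E^-\cdot n\Big).\tag{9}
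$$

Call $v$ *regular* if it is a sum of a function smooth on $\overline\Omega$ and single layer potentials with $L^2$ densities. From (7),
$$
\begin{aligned}
\operatorname{div}(pE+B\times E)&=\kappa|U|^2,\\
\operatorname{div}(\nabla v\times E-\kappa vB)&=0,\\
\operatorname{div}(p\nabla v+B\times\nabla v-\kappa vE)&=p(\Delta-\kappa^2)v .
\end{aligned}
$$
Integrating, we obtain for regular $v$
$$
\kappa\|U\|_{\Omega_\mp}^2=\pm\int_\Gamma\big[p\,E^\mp\cdot n+(n\times B^\mp)\cdot E^\mp\big],\tag{10}
$$
$$
\int_\Gamma(n\times\nabla v)\cdot E^-=\kappa\int_\Gamma v\,B\cdot n,\tag{11}
$$
$$
\int_\Omega p(\Delta-\kappa^2)v=\int_\Gamma\big[p\,\partial_n^-v+(n\times B^-)\cdot\nabla v-\kappa v\,E^-\cdot n\big].\tag{12}
$$

### Rellich estimates

Fix $X\in C_c^\infty(\mathbb R^3)^3$ with $X\cdot n\ge c>0$ almost everywhere on $\Gamma$. For a scalar function $q$ and a vector field $V$, put
$$
\Theta(q,V)=(|V|^2-q^2)X-2(X\cdot V)V+2q\,X\times V .
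$$
Write $\gamma=\operatorname{curl}V+\nabla q$. Differentiation gives
$$
\operatorname{div}\Theta=2X\cdot(V\times\gamma-q\gamma-V\operatorname{div}V)+O\big(|\nabla X|(q^2+|V|^2)\big).
$$
On $\Gamma$, in terms of the normal and tangential parts of $V$,
$$
\Theta\cdot n=(X\cdot n)(|V_t|^2-V_n^2-q^2)-2V_n\,X\cdot V_t+2q\,X\cdot(V_t\times n).\tag{13}
$$
Take $(q,V)=(p,B)$ or $(q,V)=(0,E)$. By (7) and $\kappa\ge1/\lambda_*$,
$$
\Big|\int_\Gamma\Theta^\pm\cdot n\Big|\le C\kappa\|U\|_{\Omega_\pm}^2 .\tag{14}
$$

**Lemma 7.** Uniformly in $\lambda$,
$$
\|a\|+\|\rho\|\le C\big(\|B^-\times n\|+\|E^-\cdot n\|\big).\tag{15}
$$
Moreover, $\frac12+K_\lambda$ has a uniformly bounded inverse.

*Proof.* By (10), $\kappa\|U\|^2_{\Omega_\pm}\le\|U_1\|\|U_2^\pm\|$. For both choices of $(q,V)$, the last two terms of (13) are bounded by $C|U_1||U_2^\pm|$. Subtract (13) for $(0,E)$ from (13) for $(p,B)$, integrate, and use (14):
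$$
\Big|\int_\Gamma(X\cdot n)\big(|U_2^\pm|^2-|U_1|^2\big)\Big|\le C\|U_1\|\|U_2^\pm\|.
$$
Hence $\|U_2^-\|$, $\|U_1\|$ and $\|U_2^+\|$ are uniformly comparable. With (8), this gives (15).

Taking $a=0$ gives $\|\rho\|\le C\|(\frac12+K_\lambda)\rho\|$. The operator $\frac12+K_\lambda$ has index zero by (F2) and Lemma 5, so it is invertible. ∎

The next lemma is known in substance [MMP]. We include a proof, by the method of [EFV], to make clear that it needs no topological hypothesis.

**Lemma 8.** The operator $\frac12+M$ is Fredholm of index zero on $L^2_t$.

*Proof.* Fix $\lambda>0$ and $z\ge\frac12$. Constants in this proof may depend on both. Take $\rho=0$, and put $f=(z+M_\lambda)a$ and $s_\pm=z\pm\frac12$. Then $B^\pm\times n=f-s_\pm a$. Let
$$
A=\int_\Gamma(X\cdot n)|a|^2,\qquad Y=\int_\Gamma(X\cdot n)\big(p^2+(B\cdot n)^2\big),\qquad
\eta=\|f\|\|a\|+\|U\|^2_{\mathbb R^3}.
$$
Since $p$ and $B\cdot n$ do not jump, (13) and (14) for $(p,B)$ give
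$$
s_\pm^2A-Y+s_\pm Z=O(\eta).
$$
Here $Z$ is the same number for both signs, and $|Z|\le C\sqrt{AY}$.

Eliminating $Z$ gives $s_-s_+A+Y=O(\eta)$, so $Y\le C\eta$. Since $s_+\ge1$, the relation with the plus sign then gives $A\le C\eta$. By (4), $\|U\|^2_{\mathbb R^3}\le C\|a\|\|S_\lambda a\|$. Therefore
$$
\|a\|\le C\big(\|(z+M_\lambda)a\|+\|S_\lambda a\|\big).
$$
As $S_\lambda$ is compact, $z+M_\lambda$ is semi-Fredholm for all $z\ge\frac12$. It is invertible for large $z$, so its index is zero throughout. Finally, $M_\lambda-M$ is compact. ∎

## 5. Proof of Theorem 1

**Proposition 9.** Uniformly in $\lambda$, $\|\xi\|\le C\|\mathcal A_\lambda\xi\|$ for all $\xi\in\mathcal H$.

*Proof.* Write $\mathcal A_\lambda(a,\sigma,\rho)=(f,h,k)$. Since
$$
\mathcal A_\lambda(0,\Lambda^{-1}h,0)=(T\Lambda^{-1}h,h,0)
$$
for every $\lambda$, we may assume $h=0$. Applying $Q$ to the second equation gives $Q\sigma=0$, by Lemma 6. With $u=S\sigma$, equation (9) becomes
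$$
n\times B^-=n\times\nabla u-f,\qquad B\cdot n=\partial_n^+u,\qquad E^-\cdot n=k .\tag{16}
$$
Put $D=\|f\|+\|k\|$ and $Y=\|a\|+\|\rho\|$. Since $\sigma=-\Lambda^{-1}L_\lambda a$, it suffices to show that $Y\le CD$.

*Step 1: the energy.* Taking $v=u$ in (11) gives
$$
\int_\Gamma(n\times\nabla u)\cdot E^-=\kappa\int_\Gamma u\,\partial_n^+u=-\kappa\|\nabla u\|_{\Omega_+}^2 .\tag{17}
$$
Insert (16) and (17) into (10), and use (3):
$$
\mathcal E:=\kappa\|U\|_\Omega^2+\kappa\|\nabla u\|_{\Omega_+}^2=\int_\Gamma(pk-f\cdot E^-)\le CDY .\tag{18}
$$

*Step 2: the trace of $p$.* For regular $v$, the field $\nabla u\times\nabla v$ is divergence free in $\Omega$. Hence $\int_\Gamma(n\times\nabla u)\cdot\nabla v=0$, and $u$ drops out of (12):
$$
\int_\Gamma p\,\partial_n^-v-\int_\Omega p(\Delta-\kappa^2)v=\int_\Gamma(f\cdot\nabla v+\kappa vk).\tag{19}
$$
Choose $v=S_\lambda\tau$ with $(\frac12+K_\lambda)\tau=p|_\Gamma$. By (3) and Lemma 7, $\|p\|^2\le CD\|\tau\|\le CD\|p\|$. Thus $\|p\|\le CD$.

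*Step 3: the trace of $B$.* Put $\psi=f-np|_\Gamma$, so that $\|\psi\|\le CD$. Off $\Gamma$, define
$$
V=1_\Omega B+1_{\Omega_+}\nabla u-\operatorname{curl}S_\lambda\psi,\qquad
q=1_\Omega\,p+\operatorname{div}S_\lambda\psi .
$$
By (16), $B^--\nabla u^+=n\times f$. The interior-minus-exterior jumps of $\operatorname{curl}S_\lambda\psi$ and $\operatorname{div}S_\lambda\psi$ are $n\times f$ and $-p$, respectively. So neither $V$ nor $q$ jumps across $\Gamma$. In the sense of distributions on $\mathbb R^3$, we therefore have
$$
\operatorname{div}V=0,\qquad \operatorname{curl}V+\nabla q=\kappa1_\Omega E+\kappa^2S_\lambda\psi .
$$
Both $V$ and $q$ lie in $L^2(\mathbb R^3)$, and the Fourier transforms of $\operatorname{curl}V$ and $\nabla q$ are pointwise orthogonal. Plancherel's theorem and (4) give
$$
\|\nabla V\|_{\mathbb R^3}^2\le\|\kappa1_\Omega E+\kappa^2S_\lambda\psi\|_{\mathbb R^3}^2\le C\kappa(\mathcal E+D^2).
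$$
Also $\kappa\|V\|_\Omega^2\le C(\mathcal E+D^2)$, by (4). The divergence theorem for $|V|^2X$ yields
$$
\|V^-\|^2\le C\big(\kappa\|V\|_\Omega^2+\kappa^{-1}\|\nabla V\|_\Omega^2\big)\le C(\mathcal E+D^2).
$$
Adding back $\operatorname{curl}S_\lambda\psi$, and using (3) and (18), we find $\|B^-\|^2\le C(DY+D^2)$.

Now (15) gives $Y^2\le C(DY+D^2)$, and so $Y\le CD$. ∎

**Proof of (a).** Uniform boundedness follows from (3). The operator $\mathcal A_0$ is triangular with invertible diagonal entries $\frac12,\Lambda,\frac12$.

Let $\lambda>0$. By Lemma 5, $\mathcal A_\lambda$ differs by a compact operator from $\mathcal B\oplus(\frac12+K)$, where
$$
\mathcal B=\begin{pmatrix}\frac12+M&T\\L&\frac12-K\end{pmatrix}.
$$
The identities (6) give
$$
\mathcal B\begin{pmatrix}I&-T\\0&\frac12-K\end{pmatrix}=\begin{pmatrix}\frac12+M&0\\L&\frac12-K\end{pmatrix}.\tag{20}
$$
Both triangular matrices are Fredholm of index zero, by (F2) and Lemma 8. Hence so are $\mathcal B$ and $\mathcal A_\lambda$. Proposition 9 now gives invertibility and the uniform bound.

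**Proof of (b).** By Lemma 5, $K_\lambda$, $M_\lambda$ and $L_\lambda$ tend strongly to zero, and $R_\lambda a\to\frac12n\cdot a=0$. For the inverses, use (a) and
$$
\mathcal A_\lambda^{-1}-\mathcal A_0^{-1}=\mathcal A_\lambda^{-1}(\mathcal A_0-\mathcal A_\lambda)\mathcal A_0^{-1}.\tag{21}
$$

**Proof of (c).** Expanding the double cross product and using $n\cdot a=0$ gives
$$
Ma=Ka-\sum_i[n_i,G]a_i,
$$
where $K$ acts componentwise. The commutator of $G$ with a Lipschitz function is weakly singular, hence compact. On a $C^1$ surface each $n_i$ is a uniform limit of Lipschitz functions. Together with (F3), this shows that $M$ is compact.

Dropping $K$ and $M$ in (20), we get, modulo compact operators,
$$
\mathcal A_\lambda P\equiv\left[\begin{pmatrix}\frac12&0\\L&\frac12\end{pmatrix}\begin{pmatrix}I&0\\-2L&I\end{pmatrix}\right]\oplus\tfrac12=\tfrac12I .\qquad\blacksquare
$$

## 6. Proof of Theorem 2

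**Existence.** By Lemma 6, $Q\sigma=Q(F\cdot n)=0$. So (9) gives $B^--\nabla u^+=F$ and $E^-\cdot n=0$. In view of (7), it remains to show that $p=0$ in $\Omega$, for then $B$ and $J=\kappa E$ solve the London equations.

The derivation of (19) used only the first and third equations in (16). So (19) holds here, with $f=F\times n$ and $k=0$. Its right side vanishes for every regular $v$, by admissibility and the density of $C^\infty(\mathbb R^3)|_\Gamma$ in $H^1(\Gamma)$.

Given $\varphi\in C_c^\infty(\Omega)$, use Lemma 7 to choose $\tau$ so that $v=g_\lambda*\varphi+S_\lambda\tau$ satisfies $\partial_n^-v=0$. Then (19) reads $\int_\Omega p\varphi=0$. Hence $p=0$ in $\Omega$.

The stated estimate follows from Theorem 1(a), (3) and (4). By the divergence theorem, the nontangential traces agree with the weak traces.

**Uniqueness.** Take a finite-energy solution with $F=0$, and put $W=1_\Omega B+1_{\Omega_+}\nabla u$. Then $\operatorname{div}W=0$ and $\operatorname{curl}W=1_\Omega J$ in $\mathbb R^3$.

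Extend $u$ to a function $\tilde u$ with $\nabla\tilde u\in L^2(\mathbb R^3)$. The field $W-\nabla\tilde u$ lies in $H(\operatorname{curl};\mathbb R^3)$ and vanishes outside $\Omega$, so it lies in $H_0(\operatorname{curl};\Omega)$. Since $W$ is orthogonal to $\nabla\tilde u$,
$$
\|J\|_\Omega^2=\int_\Omega J\cdot\operatorname{curl}(W-\nabla\tilde u)
=-\kappa^2\int_{\mathbb R^3}W\cdot(W-\nabla\tilde u)=-\kappa^2\|W\|^2_{\mathbb R^3}.
$$
Thus $J=0$ and $W=0$. ∎

## 7. Proofs of Theorems 3 and 4

For $\lambda\ge0$, write
$$
\xi_\lambda=(a_\lambda,\sigma_\lambda,\rho_\lambda)=\mathcal A_\lambda^{-1}(F\times n,F\cdot n,0).
$$
For $\lambda>0$, put $E_\lambda=\lambda J_\lambda$ and $w=S(\sigma_\lambda-\sigma_0)$.

Since $Q\sigma_0=0$, we have $H\cdot n=0$. Solving the triangular system at $\lambda=0$ gives $\xi_0=(-2j,\sigma_0,0)$. Moreover,
$$
\mathcal A_\lambda(a_\lambda,\ \sigma_\lambda-\sigma_0,\ \rho_\lambda)=(-j,0,0).\tag{22}
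$$
In particular, $\partial_n^+w=B_\lambda\cdot n$, and $E_\lambda^-$ is tangential.

### Proof of Theorem 3

(a) By Theorem 1(b), $\xi_\lambda\to\xi_0$. The traces are
$$
\begin{aligned}
B_\lambda^-&=\tfrac12n\times a_\lambda+{\rm p.v.}\operatorname{curl}S_\lambda a_\lambda,\\
E_\lambda^-&=\tfrac12n\rho_\lambda+G_\lambda\rho_\lambda-\kappa S_\lambda a_\lambda .
\end{aligned}\tag{23}
$$
By Lemma 5 they converge to $-n\times j=H$ and to $j$, respectively.

(b) Apply (18) and (17) to (22). Since $p=0$, we get
$$
\kappa\big(\|B_\lambda\|_\Omega^2+\|E_\lambda\|_\Omega^2+\|\nabla w\|_{\Omega_+}^2\big)=\int_\Gamma j\cdot E_\lambda^-\to\|H\|^2,
$$
$$
\kappa\|\nabla w\|_{\Omega_+}^2=-\int_\Gamma T(\sigma_\lambda-\sigma_0)\cdot E_\lambda^-\to0 .
$$

(c) Let $z_\lambda=\kappa(u_\lambda-u_0)$ in $\Omega_+$. This is $\kappa w$, adjusted by constants in the cavities so that $Qz_\lambda=0$. For $v=S\tau$, Green's identity and (11) give
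$$
\int_\Gamma z_\lambda\,\partial_n^+v=\kappa\int_\Gamma v\,B_\lambda\cdot n=\int_\Gamma T\tau\cdot E_\lambda^- .\tag{24}
$$
Since $\partial_n^+v=-(\frac12-K)\tau$, this says that
$$
z_\lambda|_\Gamma=-(\Lambda^*)^{-1}T^*E_\lambda^- .\tag{25}
$$
For $x\in\Omega_+$, Green's representation formula reads
$$
z_\lambda(x)=\int_\Gamma\big[z_\lambda\,n\cdot\nabla_yg(x-y)-\kappa\,g(x-y)\,B_\lambda\cdot n\big]dS_y .
$$
Use (25) in the first term, and (11) with $v=g(x-\cdot)$ in the second. We obtain the exact formula
$$
u_\lambda-u_0=\lambda\,\mathcal ZE_\lambda^- .
$$
By (F1), $\|\mathcal N\mathcal Ze\|\le C\|e\|$. Both assertions now follow, because $\|E^-_\lambda\|\le C\|F\|$ and $E_\lambda^-\to j$.

The limit of (24) is $\int_\Gamma u_1\partial_n^+v=\int_\Gamma H\cdot\nabla v$. This is the weak Neumann condition mentioned in Section 2.

(d) The dipole term in Green's representation of $w$ gives
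$$
m_\lambda-m_0=\int_\Gamma(y\,\partial_n^+w-wn)\,dS_y .
$$
Use $b\cdot n=-\partial_n^+u_0$, then Green's identity, and then (11):
$$
b\cdot(m_\lambda-m_0)=\int_\Gamma(b\cdot y+u_0)\,B_\lambda\cdot n=\lambda\int_\Gamma j\cdot E_\lambda^-=\lambda\|H\|^2+o(\lambda).\qquad\blacksquare
$$

### Proof of Theorem 4

Constants may now also depend on $\alpha$ and on the Hölder norms of the data.

*Comparison with the tangent plane.* Let $f\in C^{0,\alpha}(\Gamma)$, $y_0\in\Gamma$ and $x=y_0-tn(y_0)$, where $0<t\le t_0$ and $t_0$ is small and fixed. We claim that
$$
\big|\kappa S_\lambda f(x)-\tfrac12e^{-\kappa t}f(y_0)\big|
+\big|\nabla S_\lambda f(x)-\tfrac12e^{-\kappa t}f(y_0)n(y_0)\big|\le C\lambda^\alpha e^{-c\kappa t}.\tag{26}
$$
The subtracted terms are exactly the potentials of the constant density $f(y_0)$ on the tangent plane at $y_0$.

In a small patch of fixed size, write $\Gamma$ as a graph over that plane, with coordinate $y'$. Its height is $O(|y'|^{1+\alpha})$, and $f$ times the area element is $f(y_0)+O(|y'|^\alpha)$. The segment joining $(y',0)$ to the graph stays at distance at least $c(|y'|+t)$ from $x$. By (5), the difference of the two integrals over the patch is at most
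$$
C\int_{\mathbb R^2}\frac{|y'|^\alpha}{(|y'|+t)^2}\,e^{-c\kappa(|y'|+t)}\,dy'\le C\lambda^\alpha e^{-c\kappa t}.
$$
The integrals outside the patch are $O(e^{-c\kappa})$. After decreasing $c$, this proves (26).

*Densities and traces.* Let $t\to0$ in (26). On $\Gamma$ we get
$$
|G_\lambda f|+|\kappa S_\lambda f-f/2|\le C\lambda^\alpha .
$$
The middle column of $\mathcal A_\lambda$ does not depend on $\lambda$. Also $\rho_0=0$ and $a_0=-2j\in C^{0,\alpha}$. Hence $\|(\mathcal A_\lambda-\mathcal A_0)\xi_0\|\le C\lambda^\alpha$. Theorem 1(a), (21) and (23) now give
$$
\|\xi_\lambda-\xi_0\|+\|E_\lambda^--j\|\le C\lambda^\alpha .\tag{27}
$$

*The interior.* By (4) and (27),
$$
\|B_\lambda-\operatorname{curl}S_\lambda a_0\|_\Omega+\|E_\lambda+\kappa S_\lambda a_0\|_\Omega\le C\lambda^{\alpha+1/2}.
$$
Every $x\in\Omega$ satisfies $x=\pi(x)-d(x)n(\pi(x))$. So, where $d\le t_0$, estimate (26) gives
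$$
|\operatorname{curl}S_\lambda a_0-e^{-\kappa d}H\circ\pi|+|\kappa S_\lambda a_0+e^{-\kappa d}j\circ\pi|\le C\lambda^\alpha e^{-c\kappa d}.
$$
Where $d>t_0$, each of these fields is exponentially small in $\kappa$. Since $\int_\Omega e^{-2c\kappa d}\le C\lambda$, the two interior estimates follow.

*The exterior.* By (25) and (27),
$$
\|z_\lambda-z_{\lambda/2}\|\le C\lambda^\alpha,\qquad
\|\partial_n^+z_\lambda\|\le C\kappa\|\sigma_\lambda-\sigma_0\|\le C\lambda^{\alpha-1}.
$$
Green's formula then gives
$$
\|\nabla(z_\lambda-z_{\lambda/2})\|_{\Omega_+}\le C\lambda^{\alpha-1/2}.
$$
Because $\alpha>\frac12$, these bounds can be summed over $\lambda,\lambda/2,\lambda/4,\dots$. Also $z_\lambda=\mathcal ZE^-_\lambda\to u_1$ locally uniformly in $\Omega_+$. Hence
$$
\|\nabla(z_\lambda-u_1)\|_{\Omega_+}\le C\lambda^{\alpha-1/2}.
$$
Multiplying by $\lambda$ completes the proof. ∎

## 8. Scope

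The constants depend on $\Omega$, so the results do not cover shells whose thickness shrinks with $\lambda$. Theorem 1(c) asserts compactness for each $\lambda>0$, not collective compactness as $\lambda\to0$. The results concern the continuous operators; quadrature for the concentrated kernel $g_\lambda$ is not treated here.

## References

[BLR] N. Barnafi, I. Labarca-Figueroa, C. Román, *Numerical approach to the London equation of superconductivity*, arXiv:2607.27103.

[CDFP] G. Caloz, M. Dauge, E. Faou, V. Péron, *On the influence of the geometry on skin effect in electromagnetism*, arXiv:2205.05988.

[CDP] G. Caloz, M. Dauge, V. Péron, *Uniform estimates for transmission problems with high contrast in heat conduction and electromagnetism*, arXiv:0910.1018.

[CMM] R. Coifman, A. McIntosh, Y. Meyer, *L'intégrale de Cauchy définit un opérateur borné sur $L^2$ pour les courbes lipschitziennes*, Ann. of Math. 116 (1982).

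[EFV] L. Escauriaza, E. Fabes, G. Verchota, *On a regularity theorem for weak solutions to transmission problems with internal Lipschitz boundaries*, Proc. Amer. Math. Soc. 115 (1992).

[ER] C. L. Epstein, M. Rachh, *Debye source representations for type-I superconductors, I*, arXiv:2105.12246.

[ERW] C. L. Epstein, M. Rachh, Y. Wang, *Type-I superconductors in the limit as the London penetration depth goes to 0*, arXiv:2502.18809.

[FJR] E. Fabes, M. Jodeit, N. Rivière, *Potential techniques for boundary value problems on $C^1$-domains*, Acta Math. 141 (1978).

[Hi] R. Hiptmair, *Symmetric coupling for eddy current problems*, SIAM J. Numer. Anal. 40 (2002).

[HJN] H. Haddar, P. Joly, H.-M. Nguyen, *Generalized impedance boundary conditions for scattering problems from strongly absorbing obstacles: the case of Maxwell's equations*, Math. Models Methods Appl. Sci. 18 (2008).

[HKR] J. Helsing, A. Karlsson, A. Rosén, *An efficient full-wave solver for eddy currents*, Comput. Math. Appl. 128 (2022).

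[HR] J. Helsing, A. Rosén, *Dirac integral equations for dielectric and plasmonic scattering*, Integral Equations Operator Theory 93 (2021).

[MMP] D. Mitrea, M. Mitrea, J. Pipher, *Vector potential theory on nonsmooth domains in $\mathbb R^3$ and applications to electromagnetic scattering*, J. Fourier Anal. Appl. 3 (1997).

[Pi] R. Picard, *On the low frequency asymptotics in electromagnetic theory*, J. Reine Angew. Math. 354 (1984).

[Pr] R. Prozorov, *Meissner–London susceptibility of superconducting right circular cylinders in an axial magnetic field*, Phys. Rev. Applied 16 (2021), 024014.

[Sh] Z. Shen, *Resolvent estimates in $L^p$ for the Stokes operator in Lipschitz domains*, Arch. Ration. Mech. Anal. 205 (2012).

[V] G. Verchota, *Layer potentials and regularity for the Dirichlet problem for Laplace's equation in Lipschitz domains*, J. Funct. Anal. 59 (1984).
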